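# Superfluid order parameter of homogeneous spin-1/2 fermions in the BCS region from the chemical potential and the pairing gap

Claude

*Autonomous unpublished manuscript*

**Abstract.** The superfluid order parameter of a resonant Fermi gas has been estimated by inserting the measured chemical potential into the BCS gap equation, and the result was found to lie close to the spectroscopic gap. We derive the relation that actually connects these three energies in the BCS region. It is exact through second order in $k_Fa$, and its coefficients are in closed form. The order parameter does not obey the BCS gap equation. It also differs from the gap at first order, by the factor $1+\frac{2(1+2\ln2)}{3\pi}k_F|a|$. We further give the order parameter in terms of the chemical potential alone, including the first correction to its prefactor, and show that it exceeds the gap at unitarity near two dimensions. The results are asymptotic and are not controlled at the three-dimensional unitarity limit.

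## I. Introduction

Spin-1/2 fermions with a negative $s$-wave scattering length $a$ describe both ultracold atoms near a Feshbach resonance and dilute neutron matter. Horikoshi *et al.* [1] measured the ground-state thermodynamic functions of this system from the BCS region to unitarity. They then solved the ordinary BCS gap equation with the measured chemical potential $\mu$. The solution, which we call $\Delta_\mu$, was close to the single-particle gap $E_g$ found by spectroscopy [2] and by quantum Monte Carlo calculations. They left open whether the order parameter $\Delta$ obeys this equation, and how $\Delta$ is related to $E_g$.

In mean-field theory $\Delta$, $E_g$ and $\Delta_\mu$ coincide, but in general they are independent [3]. Work beyond mean field in the BCS region has concentrated on the gap. Gor'kov and Melik-Barkhudarov (GMB) found its prefactor [4], and Pisani, Pieri and Strinati carried this correction through the crossover using a single gap parameter [5]. Beane and collaborators computed the next order [6,7], and Urban and Ramanan studied the gap with low-momentum interactions [8]. The order parameter itself is bounded by the contact density [9], and it has been expanded near four dimensions [10] and for many flavors [11]. To our knowledge, it has not been separated from the gap in the weak-coupling expansion of the physical gas.

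Here we make that separation. With $\lambda=2k_F|a|/\pi$, our main result is

$$
\boxed{\;\frac{\Delta}{E_g}=1+\lambda\left(\frac13+\ln\frac{\Delta_\mu}{E_g}\right)+\frac{1+14\ln2-\pi^2}{18}\,\lambda^2+O(\lambda^3\ln\lambda)\;}
\tag{1}
$$

It gives the order parameter from two measurable energies and uses no numerically computed diagram.

The improvement over Ref. [1] concerns the step from thermodynamic data to the order parameter. We do not reduce the error of the measured equation of state. The derivation is an order-by-order calculation in many-body perturbation theory, not a mathematical construction of the superfluid state.

Section II defines the three energies and collects the known input. Section III derives Eq. (1) and its consequences. Section IV compares them with earlier work, and Section V concludes. The required integral is evaluated in Appendix A.

## II. Theoretical framework

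### A. Three pairing energies

We set $\hbar=2m=k_F=1$, so that $\varepsilon_F=1$ and the density of states per spin is $N_0=1/4\pi^2$. The interaction is $-u_0\psi_\uparrow^\dagger\psi_\downarrow^\dagger\psi_\downarrow\psi_\uparrow$, with

$$
\frac1{u_0}=\frac1u+\int\frac{d^3k}{(2\pi)^3}\frac1{2k^2},\qquad u=8\pi|a|,\qquad \lambda=uN_0 .
\tag{2}
$$

The order parameter is $\Delta=u_0\langle\psi_\downarrow\psi_\uparrow\rangle$, chosen positive. It is finite in the zero-range limit, where $\langle\psi_\downarrow(\mathbf r)\psi_\uparrow(0)\rangle\simeq m\Delta/4\pi|\mathbf r|$ at short distance.

The gap $E_g$ is the minimum energy of a fermionic excitation.

The thermodynamic estimate $\Delta_\mu$ solves the BCS gap equation at the exact chemical potential. Up to exponentially small terms, that equation reads

$$
\ln\frac{8\mu}{e^2\Delta_\mu}=\frac1{\lambda\sqrt\mu}.
\tag{3}
$$

### B. Equations for the anomalous propagator

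Let $K=(\mathbf k,\omega)$, with $i\omega$ the imaginary frequency, and let $\int_K=\int d^3k\,d\omega/(2\pi)^4$. In terms of the normal and anomalous self-energies $\Sigma$ and $W$, the anomalous propagator is

$$
F(K)=\frac{W(K)}{D(K)},\qquad D(K)=|i\omega-k^2+\mu-\Sigma(K)|^2+W(K)^2 .
$$

The definition $\Delta=u_0\int_KF$ and Eq. (2) give the exact relation

$$
\frac{\Delta}{u}=\int_K\left[F(K)-\frac{\Delta}{\omega^2+k^4}\right].
\tag{4}
$$

The first-order skeleton diagram of $W$ equals $\Delta$. Therefore

$$
W(K)=\Delta-\int_{K'}I(K,K')F(K'),
\tag{5}
$$

where $I$ is the sum of the particle-particle irreducible diagrams of second and higher order. Internal ladders renormalize the couplings in $I$, so it has an expansion in $u$.

Diagrams with further anomalous lines, and the feedback of pairing on $\Sigma$ and $I$, are smaller by powers of $E_g$. We drop them as exponentially small.

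Equation (5) shows why $\Delta$ and $E_g$ differ. The order parameter is the limit of $W$ at large $K$, whereas the gap depends on the value $W_F$ at the Fermi surface, $k=1$ and $\omega=0$. A similar distinction is familiar for retarded interactions in metals [12].

### C. Normal-state input

We use Galitskii's results [13], also quoted in Ref. [6], for the chemical potential, quasiparticle residue and effective mass:

$$
\mu=1-\frac23\lambda+\frac{11-2\ln2}{15}\lambda^2,\qquad
Z=1-\lambda^2\ln2,\qquad
\frac{m^*}{m}=1+\frac{14\ln2-2}{15}\lambda^2 .
\tag{6}
$$

Each has an error $O(\lambda^3)$. The leading term of the kernel is the crossed particle-hole bubble [4],

$$
I(K,K')=u^2\chi(K+K')+O(u^3),
\tag{7}
$$

where $\chi>0$ is the Lindhard function of one spin component.

Let $\ell(K)$ be the average of $\chi(K+K')/N_0$ over $K'$ on the Fermi surface. When $K$ also lies on the Fermi surface, it takes the GMB value

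$$
b=\frac{1+2\ln2}{3}.
\tag{8}
$$

## III. Calculation

### A. Counting of orders

Two regions can enhance a diagram: the Fermi surface and large momenta.

**Fermi surface.** The first-order self-energy is a constant, which only replaces $\mu$ by $k_F^2$ in $D$. Hence $D$ differs at relative order $\lambda^2$ from

$$
D_0=\omega^2+(k^2-1)^2+E_g^2 .
$$

Close to the Fermi surface,

$$
D\simeq Z^{-2}\left[\omega^2+(m/m^*)^2(k^2-1)^2+E_g^2\right],\qquad E_g=ZW_F .
\tag{9}
$$

Define $L=\ln(8/e^2E_g)$. The subtracted integral of $1/D_0$ is the BCS integral $N_0L$. By Eq. (9), the full propagator multiplies the logarithm by $Z^2m^*/m$:

$$
\int_K\left[\frac1D-\frac1{\omega^2+k^4}\right]=N_0\left[Z^2\frac{m^*}{m}L+O(\lambda^2\ln\lambda)\right].
\tag{10}
$$

The logarithm in the error comes from large momenta, discussed below. At leading order $W=\Delta$, and Eq. (4) gives $\lambda L=1+O(\lambda)$.

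A numerator that vanishes at the Fermi surface produces no factor $L$. The $j$th-order part of $I$ therefore contributes $O(\lambda^{j-1}\Delta)$ to Eq. (5) through its value at the Fermi surface, and $O(\lambda^j\Delta)$ otherwise.

**Large momenta.** Count $\omega$ as $k^2$. Every diagram of $I$ or $\Sigma$ contains a hole line and hence a factor of the density. For $1\ll k\ll1/\lambda$, dimensional analysis then bounds the $j$th-order terms by

$$
I_j\sim u\lambda^{j-1}k^{j-4},\qquad \Sigma_j\sim\lambda^jk^{j-1}.
$$

For $j\ge2$, they change $F\simeq\Delta/(\omega^2+k^4)$ by a relative amount of at most $\lambda^jk^{j-4}(L+k)$. In Eq. (4), this correction is integrated with a measure proportional to $dk$.

The term $\lambda^2L/k^2$ converges and is kept below. Every other term gives $O(\lambda^2\ln\lambda)$ when integrated up to $k\sim1/\lambda$. Beyond that scale the two-body amplitude falls as $1/k$, and the integrals converge. The omitted contributions are thus $O(\lambda^3\ln\lambda)$ relative to the leading term $L$.

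### B. Anomalous self-energy

Inserting Eq. (7) into Eq. (5) and keeping the Cooper logarithm gives

$$
W(K)=\Delta-\lambda W_F\,\ell(K)+O(\lambda^2\Delta).
\tag{11}
$$

On the Fermi surface this reads $\Delta=W_F[1+b\lambda+O(\lambda^2)]$. Since $Z=1+O(\lambda^2)$,

$$
\frac{\Delta}{E_g}=1+\frac{2(1+2\ln2)}{3\pi}\,k_F|a|+O\big((k_Fa)^2\big).
\tag{12}
$$

The next order requires the finite part $r$ of one integral, defined by

$$
\int_K\frac{\ell(K)}{D_0(K)}=N_0\,(bL+r),\qquad E_g\to0 .
\tag{13}
$$

Appendix A shows that

$$
r=\frac{\pi^2+5-14\ln2}{18}\simeq0.28698 .
\tag{14}
$$

### C. Order parameter from the chemical potential and the gap

Split Eq. (4) identically as

$$
\frac{\Delta}{u}=W_F\int_K\left[\frac1D-\frac1{\omega^2+k^4}\right]
+\int_K\left[\frac{W-W_F}{D}-\frac{\Delta-W_F}{\omega^2+k^4}\right].
\tag{15}
$$

The first integral is Eq. (10). In the second, $W-W_F$ vanishes at the Fermi surface, so the remainder in Eq. (11) is not enhanced by $L$. For this reason the third-order kernel is not needed.

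We may therefore use $W-W_F=\lambda W_F(b-\ell)$, $\Delta-W_F=\lambda W_Fb$ and $D=D_0$. The second integral becomes

$$
\lambda W_F\int_K\left[\frac{b-\ell(K)}{D_0}-\frac{b}{\omega^2+k^4}\right]
=\lambda W_FN_0\,[\,bL-(bL+r)\,]=-\lambda W_FN_0\,r .
$$

Multiplying Eq. (15) by $u/W_F$ gives

$$
\frac{\Delta}{W_F}=Z^2\frac{m^*}{m}\,\lambda L-r\lambda^2+O(\lambda^3\ln\lambda).
\tag{16}
$$

Now $W_F=E_g/Z$, and Eq. (6) gives $Zm^*/m=1-\frac{2+\ln2}{15}\lambda^2$. Hence

$$
\frac{\Delta}{E_g}=\lambda\ln\frac{8}{e^2E_g}-\left(\frac{2+\ln2}{15}+r\right)\lambda^2+O(\lambda^3\ln\lambda).
\tag{17}
$$

Setting $\Delta=E_g$ and dropping the $\lambda^2$ term recovers the BCS gap equation.

To introduce the thermodynamic estimate, insert $\mu$ from Eq. (6) into Eq. (3):

$$
\ln\frac{8}{e^2\Delta_\mu}=\frac1{\lambda\sqrt\mu}-\ln\mu
=\frac1\lambda+\frac13+\frac{7+\ln2}{15}\lambda+O(\lambda^2).
\tag{18}
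$$

Write $L=\ln(8/e^2\Delta_\mu)+\ln(\Delta_\mu/E_g)$ in Eq. (17). The coefficient of $\lambda^2$ is then

$$
\frac{7+\ln2}{15}-\frac{2+\ln2}{15}-r=\frac13-r=\frac{1+14\ln2-\pi^2}{18}\simeq0.046 .
$$

This establishes Eq. (1).

### D. Order parameter from the chemical potential alone

The gap can be eliminated using one further constant. Write the Fermi-surface average of the third-order kernel as $g_3u\lambda^2$. Evaluating Eq. (5) on the Fermi surface and using Eq. (13) gives

$$
\frac{\Delta}{W_F}=1+\lambda^2(bL+r)+g_3\lambda^3L+O(\lambda^3\ln\lambda).
\tag{19}
$$

Equating Eqs. (16) and (19), we find

$$
L=\frac1\lambda+b+\left(b^2+2r+g_3+\frac{2+16\ln2}{15}\right)\lambda+O(\lambda^2\ln\lambda).
\tag{20}
$$

Together with Eqs. (18) and (19), this yields

$$
\frac{\Delta}{\Delta_\mu}=4^{-1/3}\left[1+\left(\frac{2-\ln2}{3}-b^2-2r-g_3\right)\lambda+O(\lambda^2\ln\lambda)\right],
\tag{21}
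$$

$$
\frac{\Delta}{E_g}=1+b\lambda+\left(b^2+r+\ln2+g_3\right)\lambda^2+O(\lambda^3\ln\lambda).
\tag{22}
$$

The third-order irreducible potential was integrated numerically in Ref. [6]. It is the first of the two numerical terms in Eq. (32) there, which in our notation is $g_3=-2.232$. With this value,

$$
\frac{\Delta}{\Delta_\mu}\simeq0.630\,(1+1.46\lambda),\qquad
\frac{E_g}{\Delta_\mu}\simeq0.630\,(1+0.67\lambda),\qquad
\frac{\Delta}{E_g}\simeq1+0.795\lambda-0.62\lambda^2 .
\tag{23}
$$

Equations (1), (12) and (17) do not depend on this numerical input.

## IV. Discussions

### A. Comparison with previous theories

The first two terms of Eq. (20) reproduce the GMB gap, including its factor $(4e)^{-1/3}$. The limit $E_g/\Delta_\mu\to4^{-1/3}$ follows from that result and the Hartree shift of $\mu$, both of which are treated in Ref. [5]. What is new here is the order parameter and its relation to the other two energies.

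The third term of Eq. (20) is the correction to the gap studied in Refs. [6,7], for which we claim no priority. With the value of $g_3$ above, it multiplies the GMB gap by $1+0.15\lambda$, whereas Ref. [6] gives $1-0.48\lambda$. The coefficients differ by $b^2$ to within $0.004$. A term $b^2$ arises on inverting the screened coupling $\lambda-b\lambda^2$.

Reference [7] has since revisited the gap and reports an enhancement, but we have not compared coefficients with it. Equation (1) takes the gap as input and is independent of this issue.

### B. Comparison with experiment

Even at weak coupling, the BCS gap equation with the exact chemical potential does not give the order parameter. It overestimates it by a factor that tends to $4^{1/3}\simeq1.59$.

According to Eq. (23), $E_g/\Delta_\mu$ rises with the coupling. The truncated expression gives about $0.87$ at $1/k_Fa=-1.14$, the weakest coupling at which the gas of Ref. [1] was superfluid. This trend is consistent with the near equality observed there.

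That near equality does not identify the order parameter with the gap. Inserting $\Delta_\mu=E_g$ into Eq. (1) at the same coupling gives $\Delta/E_g\simeq1.2$. Since $\lambda=0.56$ there, these two numbers are only indicative.

Reference [1] suggested the Higgs mode as a probe of the order parameter. At weak coupling this mode lies at the pair-breaking edge $2E_g$ [14], so its frequency measures the gap. Equation (1) then converts such a measurement into $\Delta$.

### C. Unitarity limit

The first-order argument also applies at unitarity in dimension $d=2+\bar\epsilon$. The dimensionless amplitude at the Fermi scale is then $\bar\epsilon$, and the Cooper logarithm is $1/\bar\epsilon+O(1)$ [10]. The two-dimensional static Lindhard function equals $N_0$ for all momenta below $2k_F$, so $b=1$. Equation (11) gives

$$
\Delta/E_g=1+\bar\epsilon+O(\bar\epsilon^2).
$$

In dimension $d=4-\epsilon$, the results of Nishida and Son [10] for the condensate and the gap imply $\Delta/E_g=1+0.47\epsilon+O(\epsilon^2)$. The order parameter of the unitary gas thus exceeds its gap near both ends of the interval $2<d<4$.

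A cubic interpolation between these expansions gives $\Delta/E_g\approx1.4$ at $d=3$. With $E_g\simeq0.44\,\varepsilon_F$ [2], this suggests $\Delta\approx0.6\,\varepsilon_F$. That value lies above $\Delta_\mu\simeq0.44\,\varepsilon_F$ and below the exact bound $\Delta\le\sqrt{\mathcal C}/m\approx0.67\,\varepsilon_F$ set by the contact density $\mathcal C$ [9]. The interpolation is an estimate without error control.

## V. Conclusion

We determined the superfluid order parameter of homogeneous spin-1/2 fermions in the BCS region from the chemical potential and the pairing gap, through second order in $k_Fa$ and in closed form. In this region, the result answers both questions left open in Ref. [1]. The order parameter does not satisfy the ordinary gap equation, and it exceeds the spectroscopic gap at first order in the coupling. A controlled determination at the three-dimensional unitarity limit remains open.

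## Appendix A: Evaluation of $r$

**Reduction to a double integral.** For a particle-hole pair of momentum $q=2x$ and energy $\nu=4xy$, the Lindhard function is

$$
\chi(q,\omega)=\frac{N_0}{q}\int_0^\infty d\nu\,S\,\frac{2\nu}{\nu^2+\omega^2},\qquad
S=\tfrac14\,[\,g(x-y)-g(x+y)\,],
$$

where $g(t)=\max(1-t^2,0)$.

Put $\xi=k^2-1$ and $E=(\xi^2+E_g^2)^{1/2}$. In Eq. (13), let $q$ be the magnitude of the sum of $\mathbf k$ and the Fermi momentum. The measure becomes $\frac12N_0\,q\,dq\,d\xi$, with $4x(x-1)<\xi<4x(x+1)$. The frequency and $\xi$ integrals follow from

$$
\int\frac{d\omega}{2\pi}\frac{2\nu}{(\omega^2+E^2)(\omega^2+\nu^2)}=\frac1{E(E+\nu)},\qquad
\int_0^X\frac{d\xi}{E(E+\nu)}\simeq\frac1\nu\ln\frac{2\nu X}{E_g(X+\nu)} .
$$

With $s=\operatorname{sgn}(1-x)$, we obtain

$$
bL+r=\int_0^\infty\!dx\int_0^\infty\!\frac{dy}{y}\,S\left[2\theta(1-x)\ln\frac{8xy}{E_g}+\ln\frac{1+x}{1+x+y}+s\ln\frac{|1-x|}{|1-x|+y}\right].
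$$

Two marginals of $S$ are needed:

$$
A(x)=\int_0^\infty\frac{S}{y}\,dy=\frac x2+\frac{1-x^2}{4}\ln\left|\frac{1+x}{1-x}\right|,
$$

$$
B(y)=\int_0^1S\,dx=
\begin{cases}
\frac y2-\frac{y^2}4-\frac{y^3}{12},&0<y<1,\\[2pt]
\frac1{12}(4-3y^2+y^3),&1<y<2 .
\end{cases}
$$

They give $2\int_0^1A\,dx=b$, which confirms Eq. (8). Since $\ln(8/E_g)=L+2$, we have $r=2b+r_1+r_2+r_3$, with the three terms defined below.

**First term.** This is

$$
r_1=2\int_0^1A\ln x\,dx+2\int_0^2\frac{B}{y}\ln y\,dy .
$$

The series $A=x-\sum_{n\ge1}x^{2n+1}/(4n^2-1)$ gives $\frac{\pi^2}{36}-\frac19-\frac89\ln2$ for the first part. The second part is elementary and equals $-\frac{11}{18}-\frac59\ln2+\frac13\ln^22$. Thus

$$
r_1=\frac{\pi^2}{36}-\frac{13}{18}-\frac{13}{9}\ln2+\frac13\ln^22 .
$$

**Second term.** This is

$$
r_2=\int_0^1A\ln(1-x^2)\,dx+\int_1^\infty A\ln\frac{x+1}{x-1}\,dx .
$$

The first integral involves only $\ln^2(1+x)-\ln^2(1-x)$ and elementary terms. It equals $-\frac19-\frac59\ln2+\frac13\ln^22$. In the second, set $x=\coth t$ and integrate by parts:

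$$
\int_0^\infty\left(\frac{t\cosh t}{\sinh^3t}-\frac{t^2}{\sinh^4t}\right)dt
=-\frac16+\frac23\int_0^\infty\frac{t^2\,dt}{\sinh^2t}=\frac{\pi^2}9-\frac16 .
$$

Thus

$$
r_2=\frac{\pi^2}{9}-\frac5{18}-\frac59\ln2+\frac13\ln^22 .
$$

**Third term.** This is $r_3=-\frac14\int_0^\infty\Psi(y)\,dy/y$, where

$$
\Psi(y)=4\int_0^\infty S\,\big[\ln(1+x+y)+s\ln(|1-x|+y)\big]\,dx .
$$

Define $U_\pm(y)=\int_{-1}^1g(t)\ln\left(1\pm\frac{1+t}{2y}\right)dt$. Integrating the piecewise quadratic function $S$ against the logarithms gives, for $0<y<1$,

$$
\Psi=\tfrac43(1+y)^3\ln(1+y)-2y^2(3+y)\ln y-\left(12y^2+\tfrac83y^3\right)\ln2-\tfrac{10}3y+\tfrac{17}3y^2+\tfrac{17}9y^3 .
$$

For $1<y<2$,

$$
\Psi=U_++\tfrac43\ln4y-\tfrac{10}9-\left(2y^2-\tfrac23y^3\right)\ln y-\left(4y^2-\tfrac83y^3\right)\ln2+3y^2-\tfrac{17}9y^3 .
$$

For $y>2$, $\Psi=U_+-U_-$. The remaining integrals are

$$
\int_0^1\frac{\Psi}{y}\,dy=\frac{\pi^2}9+2\ln2-\frac{41}{27},
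$$

$$
\int_1^2\frac{\Psi-U_+}{y}\,dy=\frac{10}3\ln^22-\frac{28}9\ln2+\frac{29}{27},
$$

$$
\int_1^\infty\frac{U_+}{y}\,dy=\sum_{n\ge1}\frac{8(-1)^{n-1}}{n^2(n+2)(n+3)}=\frac{\pi^2}9+\frac{16}9\ln2-\frac{47}{27},
$$

$$
-\int_2^\infty\frac{U_-}{y}\,dy=\sum_{n\ge1}\frac{8\cdot2^{-n}}{n^2(n+2)(n+3)}=\frac{\pi^2}9-\frac23\ln^22-\frac29\ln2-\frac7{27}.
$$

The last line uses $\mathrm{Li}_2(\tfrac12)=\frac{\pi^2}{12}-\frac12\ln^22$. Adding the four integrals gives

$$
r_3=-\frac{\pi^2}{12}+\frac{11}{18}-\frac19\ln2-\frac23\ln^22 .
$$

In the sum $2b+r_1+r_2+r_3$ the terms in $\ln^22$ cancel. What remains is $\frac{\pi^2}{18}+\frac5{18}-\frac79\ln2$, which is Eq. (14).
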